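\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}

\title{Partitioning into degenerate graphs of small maximum degree\\ in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected non-complete graph with $n$ vertices, $m$ edges and maximum degree $\Delta\ge3$, and let $p_1,\dots,p_s$, $s\ge 2$, be non-negative integers with $\sum_i(p_i+1)\ge\Delta$. By a theorem of Borodin and of Bollob\'as and Manvel, $G$ splits into $s$ parts, the $i$th being $p_i$-degenerate and of maximum degree at most $p_i+1$. Corsini et al.\ obtained the first property in linear time, with no control on the degrees. We obtain it in linear time together with maximum degree at most $(1+\varepsilon)(p_i+1)$, for any fixed $\varepsilon>0$, or, using randomness, at most $p_i+O(\Delta^{3/4}\sqrt{\log n})$. We obtain both properties exactly in time $O((q+1)m)$, where $q$ is the second largest $p_i$. Under the Hitting Set Conjecture, the exponent of $q$ cannot be lowered, so the full theorem has no linear-time algorithm.
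\end{abstract}

\section{Introduction}

Brooks' Theorem~\cite{brooks} colors every connected non-complete graph of maximum degree $\Delta\ge3$ with $\Delta$ colors. It extends to partitions into degenerate graphs, where a graph is \emph{$p$-degenerate} if each of its non-empty subgraphs has minimum degree at most $p$.

An \emph{instance} consists of a connected non-complete graph $G$ of maximum degree $\Delta\ge3$ and of integers $p_1,\dots,p_s\ge0$ such that $s\ge2$ and $\sum_i(p_i+1)\ge\Delta$. We write $n=|V(G)|$ and $m=|E(G)|$. As $G$ is connected, linear time means time $O(m)$.

\begin{theorem}[Borodin~\cite{borodin}, Bollob\'as and Manvel~\cite{bm}]\label{thm:bbm}
Every instance has a vertex partition $V_1,\dots,V_s$ in which each $G[V_i]$ (i) is $p_i$-degenerate and (ii) has maximum degree at most $p_i+1$.
\end{theorem}

The first half of this statement is known to be efficient.

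\begin{theorem}[Corsini, Deschamps, Feghali, Gon\c{c}alves, Langlois and Talon~\cite{corsini}]\label{thm:corsini}
A partition satisfying (i) can be computed in time $O(m)$.
\end{theorem}

Gon\c{c}alves, Picasarri-Arrieta and Reinald~\cite{gpr} extended Theorem~\ref{thm:corsini} to variable degeneracy and to digraphs. Neither result bounds the degrees inside the parts. For (i) and (ii) together, the best running time we know of is $O(\Delta m)$. It is derived in~\cite{corsini} from a local search of Borodin, Kostochka and Toft~\cite{bkt}. Local search of this kind goes back to Lov\'asz~\cite{lovasz}; see also Halld\'orsson and Lau~\cite{hl}.

Our first two results strengthen Theorem~\ref{thm:corsini} by adding a degree bound.

\begin{theorem}\label{thm:det}
Given an instance and an integer $k\ge1$, one can compute deterministically in time $O(km)$ a partition satisfying (i) in which each $G[V_i]$ has maximum degree at most $p_i+1+\lfloor p_i/k\rfloor$. Moreover, one can compute a partition satisfying (i) and (ii) in time $O((q+1)m)$, where $q$ is the second largest term of $p_1,\dots,p_s$.
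\end{theorem}

\begin{theorem}\label{thm:rand}
Given an instance, one can compute in expected time $O(m)$ a partition satisfying (i) in which each $G[V_i]$ has maximum degree at most $p_i+O(\Delta^{3/4}\sqrt{\log n})$.
\end{theorem}

One would like to remove the error terms and have all of Theorem~\ref{thm:bbm} in linear time. Our third result, which takes most of the work, shows that this is impossible under a standard conjecture. In the problem \textsc{Hitting Set}, we are given two families $A,B$ of $N$ subsets of a set $U$, and we ask whether some member of $A$ intersects all members of $B$.

\begin{theorem}\label{thm:lower}
For every $\gamma\in(0,1]$ there is $\delta>0$ with the following property. Suppose that some algorithm, possibly randomized, computes for every instance with $s=2$, in time $O(m^{1+\delta}\Delta^{1-\gamma})$, a partition in which each $G[V_i]$ has maximum degree at most $p_i+1+\Delta^\delta$. Then \textsc{Hitting Set} with $|U|\le N^\delta$ has a randomized algorithm running in time $O(N^{2-\delta})$.
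\end{theorem}

The Hitting Set Conjecture of Abboud, Vassilevska Williams and Wang~\cite{avw} states that there is no $\varepsilon>0$ for which time $O(N^{2-\varepsilon})$ is achievable with $|U|=c\log N$ for every constant $c$. We take it to include randomized algorithms. Some related hypotheses were refuted recently~\cite{av}, but to our knowledge this one is open, and we only need its weaker form with $|U|\le N^\delta$. Under it, neither $k$ nor $q$ can be replaced by a smaller power in the running times of Theorem~\ref{thm:det}, and the error in Theorem~\ref{thm:rand} cannot be lowered to $\Delta^{o(1)}$. Since Theorem~\ref{thm:lower} does not use (i), it also applies to Lov\'asz's partition into graphs of bounded maximum degree~\cite{lovasz}.

Simulating circuits by local optima is a classical technique of Sch\"affer and Yannakakis~\cite{sy}. It uses exponentially large weights, whereas we must work in simple graphs of subquadratic size. Balliu et al.~\cite{balliu} proved that a polynomial dependence on $\Delta$ is needed for locally optimal cuts in the distributed setting, by a different argument.

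Sections~\ref{sec:det} and~\ref{sec:rand} contain the two algorithms. Sections~\ref{sec:threshold} and~\ref{sec:stage} prepare the reduction, which is assembled in Section~\ref{sec:lower}. Section~\ref{sec:final} discusses an extension and what remains open.

\section{The case of a multiplicative error}\label{sec:det}

Call $c_i=p_i+1$ the \emph{capacity} of part $i$. We may assume that $\sum_ic_i=\Delta$ and that all $c_i<\Delta$. Indeed, replace each $c_i$ by $\min(c_i,\Delta-1)$, keep the shortest prefix of sum at least $\Delta$, and lower its last term. This only strengthens the conclusions. The discarded parts stay empty and are not listed in the output.

A partition is \emph{good} if it satisfies (i). Let
\[
d_i(v)=|N(v)\cap V_i|\qquad\text{and}\qquad \Phi=\sum_i \frac{|E(G[V_i])|}{c_i}.
\]

\begin{observation}\label{obs:move}
Moving a vertex $v$ from $V_i$ to a part $V_j$ with $d_j(v)<c_j$ keeps a partition good. It decreases $\Phi$ by more than $d_i(v)/c_i-1$.
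\end{observation}

This is the move used in~\cite{bkt}. To make few moves, we start from a partition of small potential.

\begin{lemma}\label{lem:init}
A good partition with $\Phi\le 2m/\Delta$ can be computed in time $O(m)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:corsini} and remove all vertices of degree less than $\Delta$. A $(c_i-1)$-degenerate graph has fewer than $c_i$ edges per vertex, so $\Phi$ is now at most the number of vertices of degree $\Delta$.

Reinsert the removed vertices one by one. Put $v$ in the first part with $d_j(v)/c_j\le\deg(v)/\Delta$, which exists because $\sum_jc_j=\Delta$. The partition stays good, since $\deg(v)<\Delta$, and $\Phi$ grows by at most $\deg(v)/\Delta$. Each rejected part contains a neighbor of $v$, so the insertion takes time $O(\deg v)$. In the end $\Phi\le\sum_v\deg(v)/\Delta$.
\end{proof}

\begin{algorithm}
\caption{\texttt{bounded\_degree\_partitioning}}\label{alg:det}
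\textbf{Input}: An instance in which $c_1$ is the largest capacity, and an integer $k\ge1$.\\
\textbf{Output}: A good partition in which $G[V_i]$ has maximum degree at most $b_i$.
\begin{algorithmic}[1]
\State $b_1\gets c_1$, and $b_i\gets c_i+\lfloor p_i/k\rfloor$ for $i\ge2$
\State $V_1,\dots,V_s\gets$ the partition of Lemma~\ref{lem:init}
\While{some $v\in V_i$ has $d_i(v)>b_i$}
\State move $v$ to the first part $V_j$ with $d_j(v)<c_j$
\EndWhile
\State \Return $V_1,\dots,V_s$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We run Algorithm~\ref{alg:det}.

\medskip\noindent\underline{Correctness.}
If $d_i(v)>c_i$, then $\deg(v)\le\sum_jc_j$ gives a part with $d_j(v)<c_j$. By Observation~\ref{obs:move} the partition stays good, and on termination the degree bounds hold. For $k=q+1$ we have $b_i=c_i$ for all $i$, which is (ii).

\medskip\noindent\underline{Running time.}
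We maintain the degree of each vertex in its own part and the list of vertices exceeding their bound. Moving $v$ then takes time $O(\deg v)$.

Every move decreases $\Phi$. A move out of $V_i$ with $i\ge2$ decreases it by more than $1/k$, because $d_i(v)-c_i\ge\lfloor p_i/k\rfloor+1\ge c_i/k$. So there are at most $2km/\Delta$ such moves, of total cost $O(km)$. Between two moves of $v$ out of $V_1$ there is a move of $v$ out of another part. Hence the moves out of $V_1$ cost $O(m+km)$.
\end{proof}

\section{The case of an additive error}\label{sec:rand}

We now speed up the same search by sampling, so that a move costs much less than the degree of the moved vertex.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $t=\lceil\Delta^{3/4}\sqrt{\ln n}\,\rceil$ and $\eta=t/\Delta$. If $\Delta<2t$, Theorem~\ref{thm:corsini} suffices. Otherwise, merge the parts of capacity less than $t$ into parts of capacity in $[t,2t)$, leaving at most one of capacity less than $t$. At least two parts remain, and we still denote their capacities by $c_i$.

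It is enough to find a good partition for the new capacities with maximum degrees at most $c_i+6t$. Indeed, a merged part then has maximum degree at most $8t$. It can be split back in linear time by computing a degeneracy ordering~\cite{mb} and partitioning greedily along it, as in~\cite{corsini}.

Let $\kappa$ be a large constant. Neighbors are sampled uniformly and independently. Start from the partition of Lemma~\ref{lem:init} and from a queue holding the vertices of degree more than $t$. While the queue is not empty, remove a vertex $v$ from it, say $v\in V_i$, and \emph{test} it as follows.
\begin{enumerate}
\item Estimate $d_i(v)$ from $\lceil\kappa\eta^{-2}\ln n\rceil$ sampled neighbors. If the estimate is at most $c_i+4t$, end the test.
\item Estimate all $d_j(v)$ from $\lceil\kappa\eta^{-3}\ln n\rceil$ sampled neighbors. Move $v$ to a part with $c_j\ge t$ whose estimate is less than $(1-\eta)c_j$.
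\item Append $\lceil\kappa\eta^{-1}\ln n\rceil$ sampled neighbors of $v$ to the queue.
\end{enumerate}

\noindent\underline{Correctness.}
By Chernoff's bound, the following holds in a given test with probability at least $1-n^{-5}$. The error in Step~1 is at most $t$, and the error in Step~2 is less than $\eta\max(c_j,d_j(v))$ for every $j$ with $c_j\ge t$. Assume that this holds in all tests; we will see that there are then $O(n^2)$ of them.

If Step~2 is reached, then $d_i(v)>c_i+3t$, so $\sum_{j\ne i}(c_j-d_j(v))>3t$. The part of capacity less than $t$ contributes less than $t$ to this sum. Thus some $j$ with $c_j\ge t$ has $d_j(v)\le(1-2\eta)c_j$, and Step~2 finds a part. Any part that it accepts has $d_j(v)<c_j$. So the partition stays good and $\Phi$ drops by more than $3t/\Delta$.

Just after a test of $u$, the degree of $u$ in its part exceeds the capacity by at most $5t$. The probability that the next $t$ moves of neighbors of $u$ all fail to append $u$ is at most $(1-1/\Delta)^{\kappa\Delta\ln n}\le n^{-\kappa}$. Hence, with high probability, fewer than $t$ such moves follow the last test of any vertex. Vertices that are never tested have degree at most $t$. This gives the degree bound.

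\medskip\noindent\underline{Running time.}
There are at most $m/t$ moves, and hence $O((m/t)\eta^{-1}\ln n)$ tests. The total time is
\[
O\bigl(m+(m/t)\eta^{-3}\ln^2n\bigr)=O\bigl(m+m\Delta^3t^{-4}\ln^2n\bigr)=O(m).
\]
We abort a run that exceeds this bound or finds no part in Step~2. The output can be checked in linear time, and we repeat until it is correct.
\end{proof}

\section{Threshold systems}\label{sec:threshold}

In Theorem~\ref{thm:bbm}, all vertices share the same capacities. The first step towards Theorem~\ref{thm:lower} is to simulate individual thresholds.

\begin{definition}
A \emph{threshold system} is a simple graph whose vertices, called \emph{units}, carry integer \emph{biases} and are divided into two \emph{sides}. Edges between the sides have sign $+1$, and edges inside a side have sign $-1$. A \emph{state} is a set of \emph{active} units. The \emph{field} of a unit is its bias plus the sum of the signs of its edges to active units. A state is \emph{$\tau$-stable} if active units have field at least $-\tau$ and inactive units have field at most $\tau$.
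\end{definition}

\begin{lemma}\label{lem:embed}
Let $r>\tau\ge1$ be integers. Given a threshold system with $\nu$ units and maximum degree at most $r$, one can construct an instance $(G,p_1,p_2)$ with $n=\tau^{O(1)}(\nu+r)$ and $\Delta=\tau^{O(1)}r$, in time $O(n\Delta)$, with the following property. Any partition in which each $G[V_i]$ has maximum degree at most $p_i+1+\tau$ yields a $\tau$-stable state in linear time.
\end{lemma}

\begin{proof}
The main task is to build vertices whose part is forced.

Let $Q$ be the least integer such that $2Q$ is a power of $4$ and $Q>32\tau^2$. Take a vector space of order $2Q$ over $\mathbb F_2$ with a non-degenerate alternating form. Let $\Gamma$ be the graph on its non-zero vectors in which $u$ and $v$ are adjacent when $\langle u,v\rangle=1$. It is $Q$-regular and any two vertices have $Q/2$ common neighbors. So its adjacency matrix $M$ satisfies $M^2=\frac Q2(I+J)$, where $J$ is the all-ones matrix.

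The \emph{half} of an ordered pair $(u,w)$ of distinct vertices is $N(u)\cap N(w)$. Its indicator vector is $\frac12M(\mathbf 1_u+\mathbf 1_w-\mathbf 1_{u+w})$. There are $\pi=(2Q-1)(2Q-2)$ ordered pairs. Set
\begin{gather*}
\sigma=Q(Q-1)\pi r,\qquad f=4Q\sigma+Q/4,\qquad \eta=f/(4Q)>\sigma,\\
j=\lceil f/r\rceil+1,\qquad L=j\pi^2r,\qquad \Delta=QL+\sigma,
\end{gather*}
and let $p_1=f-1$ and $p_2=\Delta-f-1$. In any partition as in the statement,
\begin{equation}\label{eq:rule}
v\in V_1\Rightarrow d_1(v)\le f+\tau,\qquad\quad v\in V_2\Rightarrow d_2(v)\le\Delta-f+\tau .
\end{equation}
For a vertex of degree $\Delta$, the last inequality reads $d_1(v)\ge f-\tau$.

\medskip\noindent\underline{Cells.}
A \emph{core} is obtained from $\Gamma$ by replacing each vertex $v$ by an independent set $C_v$ of size $L$, and each edge by a complete bipartite graph. A \emph{cell} consists of two cores and of $\pi^2r$ \emph{readers}. For each choice of one ordered pair per core, there are $r$ readers, adjacent to all the sets $C_v$ in the two corresponding halves. Core vertices have degree $QL+\sigma=\Delta$ and will get no further edges.

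Fix a core and let $x_v=|C_v\cap V_1|$. We claim that the $x_v$ sum to at most $f/2-\eta$ on some half. Suppose not. Then some $x_u$ is positive, and for any such $u$ we have $\sum_{v\in N(u)}x_v\le f+\tau$ by~\eqref{eq:rule}.

Assume that $x_v=0$ for a neighbor $v$ of $u$. Add up the $Q-1$ halves $N(u)\cap N(w)$ with $w\in N(v)\setminus\{u\}$. Each vertex of $N(u)\setminus\{v\}$ lies in $Q/2-1$ of them, so
\[
(Q-1)(f/2-\eta)<(Q/2-1)(f+\tau).
\]
This gives $f/2<Q\eta+Q\tau<f/2$, which is absurd. As $\Gamma$ is connected, all $x_v$ are therefore positive, and then $x_v\le f+\tau<L$.

So every $C_v$ meets both parts. By~\eqref{eq:rule}, the common value $a_v$ of $d_1$ on $C_v$ satisfies $|a_v-f|\le\tau$. Each reader sees a half, so $a=My$ for a vector $y$ with entries in $\frac12\mathbb Z$. Now $a-f\mathbf 1=M(y-\frac fQ\mathbf 1)$ and $f/Q\in\mathbb Z+\frac14$. Hence
\[
(2Q-1)\tau^2\ge\|a-f\mathbf 1\|_2^2\ge\frac Q2\cdot\frac{2Q-1}{16},
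\]
contradicting the choice of $Q$. This proves the claim.

Apply the claim to both cores. The $r$ readers of the resulting two halves have $d_2\ge QL-f+2\eta>\Delta-f+\tau$. Thus every cell has at least $r$ readers in $V_1$.

\medskip\noindent\underline{Banks.}
Take $j$ cells and $r$ new vertices adjacent to all their $L$ readers. The new vertices have $d_1\ge jr>f+\tau$, so they lie in $V_2$. With $\Delta/r$ copies of this graph we get a set $Z_2\subseteq V_2$ of size $\Delta$. Add a set $Z_1$ of $2f$ vertices, each adjacent to $\Delta-f+\tau+1$ vertices of $Z_2$. Then $Z_1\subseteq V_1$.

The resulting \emph{bank} has $\tau^{O(1)}r$ vertices and maximum degree $\Delta$. Each vertex of $Z_1\cup Z_2$ can receive $r+2$ more edges, and this does not affect the argument that forces its part.

\medskip\noindent\underline{The graph $G$.}
Take the graph of the threshold system and $\lceil\nu/r\rceil$ banks, and assign at most $r$ units to each bank. Declare a unit of the first side active when it is in $V_1$, and a unit of the second side active when it is in $V_2$.

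Let $y(u)$ be the number of units in $V_1$ adjacent to the unit $u$. The field of $u$ is $\theta_u-y(u)$ on the first side and $y(u)-\theta_u$ on the second, for an integer $\theta_u$ that depends only on the system. So $\tau$-stability means that
\[
u\in V_1\Rightarrow y(u)\le\theta_u+\tau,\qquad\quad u\in V_2\Rightarrow y(u)\ge\theta_u-\tau .
\]
Truncating $\theta_u$ to $[-r,2r]$ does not change these conditions. Join $u$ to $f-\theta_u$ vertices of the set $Z_1$ of its bank, and to enough vertices of $Z_2$ to reach degree $\Delta$. The conditions now follow from~\eqref{eq:rule}. Finally, add a path through all the sets $Z_2$ to make $G$ connected.
\end{proof}

\section{Recording disjoint pairs}\label{sec:stage}

Consider an input $A,B,U$ of \textsc{Hitting Set}. Call $a\in A$ and $b\in B$ \emph{partners} if they are disjoint. We must decide whether some member of $A$ has no partner.

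Here is the plan. A threshold system stores paths that connect members of $A$ to partners. A circuit selects the first $a\in A$ without a path and broadcasts it to all of $B$. If $a$ has a partner, a new path is forced to appear, so the state is not stable. The broadcast reaches each member of $B$ through few edges, so the reply is weak. We amplify it through a sequence of \emph{stages} of increasing size.

Add to $U$ a new element $0$ that belongs to every member of $A$ and to no member of $B$, and let $d=|U|$. Fix a constant $h\ge5$, assume that $N$ is large and $d\le N^{1/(5h^2)}$, and set
\[
K=\lceil N^{1/h^2}\rceil,\qquad D=\lceil(4(h+1)NK)^{1/h}\rceil,\qquad R=\lceil200K^4\ln N\rceil .
\]
Implicit constants may depend on $h$. We have $N^{1/h}\le D=O(N^{2/h})$ and $R=O(D)$.

\subsection{Networks}

We first bound the number of partners. Sample $\lceil(2N/K)\ln N\rceil$ members of $B$ and delete all their partners from $A$. With probability at least $1-1/N$, each remaining $a$ has at most $K$ partners.

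Next, sample $\lceil(2N/K^2)\ln N\rceil$ remaining members of $A$, list their partners in $B$, and delete from $A$ all partners of the listed sets. With probability at least $1-1/N$, each $b$ now has at most $K^2$ partners.

These deletions do not change the answer, and they take time $O(N^2d\log N/K)$; we abort if this bound is exceeded. We assume from now on that both steps succeeded and that $A$ is not empty.

A \emph{network} is a butterfly digraph with random terminals. Keep each member of $A$ and of $B$ independently with probability $1/(4K^2)$. Label the kept members of $A$ by a uniformly random injection into $[D]^h$, and do the same independently for $B$. \emph{Layer} $\ell\in\{0,\dots,h\}$ consists of the vertices $(\ell,w)$ with $w\in[D]^h$, except that layer $0$ retains only the labels of $B$ and layer $h$ only those of $A$. We identify these vertices with the sets they label. There is an arc of \emph{level} $\ell$ from $(\ell-1,w)$ to $(\ell,w')$ when $w$ and $w'$ agree outside position $\ell$.

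There is a unique path from each kept $b$ to each kept $a$. We call it a \emph{route} if $a$ and $b$ are partners. A route is \emph{isolated} if it shares no vertex with another route.

\begin{lemma}\label{lem:isolated}
Take $R$ independent networks. With probability at least $1-1/N$, every pair of partners has an isolated route in one of them.
\end{lemma}

\begin{proof}
Partners $a,b$ are both kept with probability $1/(16K^4)$. Condition on this. Another partner of $a$ or of $b$ is kept with probability at most $1/2$. The route of a pair with $a'\ne a$ and $b'\ne b$ meets ours in a given layer with probability at most $D^{-h}$. There are at most $NK$ such pairs, and $(h+1)NK/D^h\le1/4$. So our route exists and is isolated with probability at least $1/(64K^4)$. A union bound over the pairs finishes the proof.
\end{proof}

Let $\In(v)$ and $\Out(v)$ be the sets of arcs entering and leaving $v$; each has size at most $D$. Two distinct arcs are \emph{rivals} if they have the same head or the same tail.

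\subsection{One stage}

Set
\[
\tau=D,\qquad\rho=16d,\qquad e_\ell=\tau\rho^{h+1-\ell}\ \ (0\le\ell\le h),\qquad W=2De_0 .
\]
A stage is built on one network and has an integer \emph{base} $\mu\ge W$. Define
\[
x_1,\ y_1,\ x_2,\ y_2,\ \dots,\ x_h,\ y_h,\ t_h,\ t_{h-1},\ \dots,\ t_1,\ t_0=\mu
\]
so that each term is $\rho$ times the next. In particular $x_1=\rho^{3h}\mu$.

A \emph{block} $Z$ is an independent set of units with equal biases, and $[Z]$ denotes its number of active units. It is \emph{dead} if $[Z]=0$, \emph{live} if $[Z]>0$, \emph{heavy} if $[Z]>|Z|/2$, and \emph{full} if $[Z]=|Z|$. For each arc $\alpha$ of level $\ell$, each vertex $v$ of layer $\ell\ge1$ and each $z\in U$, the stage has the following blocks.
\begin{itemize}
\item $X_z(\alpha)$ of size $x_\ell$ and $Y_z(v)$ of size $y_\ell$. They store paths from sets that avoid $z$. If $\alpha$ leaves $b\in B$ and $z\in b$, then $X_z(\alpha)$ is omitted and counts as dead.
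\item $F(\alpha)$ and $T(v)$ of size $t_\ell$. They report completed routes.
\item $H(\alpha)$ of size $x_\ell$ and $I(\alpha)$ of size $e_\ell$. They drive the construction of a route.
\end{itemize}
The blocks $X,I,T$ form one side and the blocks $Y,H,F$ the other.

We define the edges and biases by listing the field of a unit in each block. A term $\pm[Z]$ stands for a complete join to $Z$. Below, $\alpha=uv$ has level $\ell$, the vertex $v$ is in layer $\ell$, and $[X(\beta)]=\sum_z[X_z(\beta)]$.
\begin{align}
X_z(\alpha):\quad&([Y_z(u)]-y_{\ell-1})+[Y_z(v)]-\sum_{\beta\text{ rival of }\alpha}[X(\beta)]-\sum_{\beta\in\In(v)\setminus\{\alpha\}}[I(\beta)]\notag\\
&\qquad+\mathbf 1_{z=0}[F(\alpha)]+\langle H\rangle-2\tau,\label{eq:X}\\
Y_z(v):\quad&\sum_{\beta\in\In(v)}\bigl([X_z(\beta)]+[I(\beta)]\bigr)-x_\ell+\sum_{\beta\in\Out(v)}[X_z(\beta)]+\mathbf 1_{\ell=h,\,z\in v}[T(v)]-2\tau,\label{eq:Y}\\
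T(v),\ \ell=h:\quad&\sum_{z\in v}([Y_z(v)]-y_h)+\sum_{\beta\in\In(v)}[F(\beta)]+2\tau,\label{eq:Ta}\\
T(v),\ \ell<h:\quad&\sum_{\beta\in\Out(v)}[F(\beta)]-t_{\ell+1}/2+\sum_{\beta\in\In(v)}[F(\beta)],\label{eq:T}\\
F(\alpha):\quad&([X_0(\alpha)]-x_\ell)+[T(v)]-t_\ell/2+[T(u)]+\mathrm{ext},\label{eq:F}\\
H(\alpha):\quad&\mathrm{ctl}+\sum_{\beta\in\In(u)}[I(\beta)]-e_{\ell-1}/2+[I(\alpha)]+\langle X\rangle-\mathrm{cap},\label{eq:H}\\
I(\alpha):\quad&[H(\alpha)]-3x_\ell/4+\sum_{\beta\in\Out(v)}[H(\beta)]+\sum_z[Y_z(v)]-\sum_{\beta\in\In(v)\setminus\{\alpha\}}[X(\beta)].\label{eq:I}
\end{align}
For $\ell=1$, the first parenthesis of~\eqref{eq:X} and the term $[T(u)]$ of~\eqref{eq:F} are dropped, and the sum in~\eqref{eq:H} is replaced by the constant $e_0$. The remaining terms have the following meaning.
\begin{itemize}
\item $H(\alpha)$ is joined to each $X_z(\alpha)$ by a $4\tau$-regular bipartite graph. This gives the terms $\langle H\rangle\in[0,4\tau]$ and $\langle X\rangle\in[0,4\tau d]$.
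\item $H(\alpha)$ has some \emph{controls}, which are blocks outside the stage. For each control, each unit of $H(\alpha)$ has $W$ positive edges to it and an extra bias $-W$. The total contribution is $\mathrm{ctl}\le0$. It is $0$ if all controls are full, and at most $-W$ if one is dead.
\item There may be negative edges between $H$-blocks. They contribute $-\mathrm{cap}\le0$.
\item Each unit of $F(\alpha)$ has at most $\mu$ edges leaving the stage, all positive. They contribute $\mathrm{ext}\in[0,\mu]$.
\end{itemize}

Fix a $\tau$-stable state for the rest of this section. A live block has a unit of field at least $-\tau$, and a block whose fields all exceed $\tau$ is full. Call an arc \emph{heavy} if one of its $X$-blocks is heavy.

\begin{lemma}\label{lem:trace}
The following hold for every vertex $v$ and every $z\in U$.
\begin{itemize}
\item[a)] All $X$-blocks of the rivals of a heavy arc are dead.
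\item[b)] The sum of $[X_z(\beta)]$ over $\In(v)$, or over $\Out(v)$, is at most the size of one of these blocks.
\item[c)] If $X_z(uv)$ is live and $u$ is not in layer $0$, then $Y_z(u)$ is heavy.
\item[d)] If $Y_z(v)$ is live, then $X_z(\beta)$ is heavy for some $\beta\in\In(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $X_z(\alpha)$ is live, with $\alpha=uv$ of level $\ell$, then~\eqref{eq:X} gives
\[
(y_{\ell-1}-[Y_z(u)])+\sum_{\beta\text{ rival of }\alpha}[X(\beta)]\le y_\ell+t_\ell+3\tau\le2y_\ell,
\]
where the parenthesis is absent for $\ell=1$. This proves a) and c).

It also shows that if two arcs of level $\ell$ in $\In(v)$, or in $\Out(v)$, have live $X$-blocks, then the $X$-blocks of that set of arcs contain at most $4y_\ell<x_\ell/2$ active units in total. This proves b).

If $Y_z(v)$ is live in layer $\ell$, then~\eqref{eq:Y} and b) give $\sum_{\beta\in\In(v)}[X_z(\beta)]\ge x_\ell-De_\ell-y_\ell>x_\ell/2$. By the previous paragraph a single arc contributes to this sum, which proves d).
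\end{proof}

By a), there is at most one path of heavy arcs from layer $0$ to a vertex $v$. We call it the \emph{trace} of $v$; in layer $0$ it is trivial. By c) and d), if $Y_z(v)$ is live, then $v$ has a trace. Along it, all blocks $X_z$ and all inner blocks $Y_z$ are heavy, and it starts at a set $b$ with $z\notin b$.

A route is \emph{recorded} if it is the trace of its end $a$ and $[T(a)]>3\tau$. By a), recorded routes are pairwise vertex-disjoint.

\begin{lemma}\label{lem:flag}
If $a$ is in layer $h$ and $T(a)$ is live, then $a$ has a trace, which is a route. Moreover, $F(\alpha)$ is full if $\alpha$ lies on a recorded route, and dead otherwise.
\end{lemma}

\begin{proof}
By~\eqref{eq:F}, if $F(\alpha)$ is live then $X_0(\alpha)$ is heavy. So at most one arc entering a given vertex has a live $F$-block.

If $T(a)$ is live, then~\eqref{eq:Ta} gives $\sum_{z\in a}(y_h-[Y_z(a)])\le t_h+3\tau$. Thus $Y_z(a)$ is heavy for every $z\in a$. As $0\in a$, the trace of $a$ exists. It starts at a set avoiding every $z\in a$, so it is a route.

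Suppose this route is recorded, and let $z\in a$. We show that its blocks $X_z$ and $Y_z$ are full, in order from layer $0$. In~\eqref{eq:X}, the first parenthesis vanishes and the rivals have dead $X$-blocks, so the field is at least $y_\ell/2-De_\ell-2\tau>\tau$. In~\eqref{eq:Y}, the preceding block cancels $-x_\ell$ and the following block has more than $3\tau$ active units, so the field exceeds $\tau$. Finally $T(a)$ has field at least $2\tau$, so it is full.

We now descend through the layers with the following hypothesis: $T(v)$ is full if $v$ lies on a recorded route, and $[T(v)]\le3\tau$ otherwise. It holds in layer $h$. Assume it in layer $\ell$, and let $\alpha=uv$ have level $\ell$.

If $\alpha$ lies on a recorded route, then $F(\alpha)$ has field at least $t_\ell/2$ and is full. Conversely, if $F(\alpha)$ is live, then $[T(v)]\ge t_\ell/2-t_{\ell-1}-\mu-\tau>3\tau$. So $v$ lies on a recorded route, which enters $v$ by the heavy arc $\alpha$.

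For $\ell\ge2$, the field of $T(u)$ in~\eqref{eq:T} is then at least $t_\ell/2$ if $u$ lies on a recorded route, and at most $t_{\ell-1}-t_\ell/2<-\tau$ otherwise. So the hypothesis holds in layer $\ell-1$.
\end{proof}

The last two lemmas make no assumption on the controls. We now show that the controls can force a route to be recorded. An arc is \emph{open} if all its controls are full. An \emph{open path} is a path of open arcs that starts in layer $0$.

\begin{lemma}\label{lem:progress}
Let $\Pi$ be an isolated route. Suppose that each control is full or dead, and that
\begin{itemize}
\item[a)] at most one open arc leaves each vertex,
\item[b)] $\Pi$ is open, and every open path is contained in a route,
\item[c)] if there are edges between $H$-blocks, then every open path is contained in $\Pi$.
\end{itemize}
Then $\Pi$ is recorded.
\end{lemma}

\begin{proof}
Let $\alpha=uv$ have level $\ell$. Suppose that $H(\alpha)$ is live. Since
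\begin{equation}\label{eq:W}
De_{\ell-1}+e_\ell+4\tau d+\tau<W,
\end{equation}
the arc $\alpha$ is open by~\eqref{eq:H}. If $\ell\ge2$, then some $\beta\in\In(u)$ has a live $I$-block, because $e_\ell+4\tau d+\tau<e_{\ell-1}/2$.

Suppose now that $I(\alpha)$ is live. By a), at most one arc of $\Out(v)$ has a live $H$-block. So~\eqref{eq:I} gives
\[
[H(\alpha)]-\sum_{\beta\in\In(v)\setminus\{\alpha\}}[X(\beta)]\ge 3x_\ell/4-x_{\ell+1}-dy_\ell-\tau>x_\ell/2,
\]
where $x_{h+1}=0$. Hence $H(\alpha)$ is live and no other arc entering $v$ is heavy. Iterating backwards, we obtain the following.
\begin{quote}
$(*)$ If $H(\alpha)$ or $I(\alpha)$ is live, then $\alpha$ ends an open path. If the tail of $\alpha$ has a trace, then this path is that trace followed by $\alpha$.
\end{quote}

Next we show that every arc $\alpha$ with a live block $X_z(\alpha)$ lies on a route. Extend $X_z(\alpha)$ forward along a path to a maximal alternating sequence of live blocks $X_z$ and $Y_z$. Let $\Omega$ be the trace of the tail of $\alpha$, followed by the arcs of this sequence. By Lemma~\ref{lem:trace}, each arc of $\Omega$ whose head has a live block $Y_z$ is heavy. The last block of the sequence must make up for its term $-2\tau$. There are two cases.

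\medskip\noindent\underline{The sequence ends with $X_z(\beta)$.}
By~\eqref{eq:X}, $F(\beta)$ or $H(\beta)$ is live. If $F(\beta)$ is live, then $\beta$ lies on a recorded route, which begins with $\Omega$ by the uniqueness of traces. If $H(\beta)$ is live, then $\Omega$ is open by $(*)$, so it is contained in a route.

\medskip\noindent\underline{The sequence ends with $Y_z(v)$.}
Here $\Omega$ is the trace of $v$. By~\eqref{eq:Y} and Lemma~\ref{lem:trace}\,b), either $v$ is in layer $h$ and $T(v)$ is live, or some $\beta\in\In(v)$ has a live $I$-block. In the first case $\Omega$ is a route by Lemma~\ref{lem:flag}. In the second, no other arc entering $v$ is heavy, so $\beta$ is the last arc of $\Omega$. Then $\Omega$ is open by $(*)$, so it is contained in a route.

\medskip
As $\Pi$ is isolated, the rivals of its arcs lie on no route. Their $X$-blocks are therefore dead, and so are their $I$-blocks by $(*)$. Also $\mathrm{cap}=0$ on $\Pi$, by c) and $(*)$.

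Let $a$ be the end of $\Pi$ and let $z\in a$. Going along $\Pi$, the blocks $H$, $I$, $X_z$, $Y_z$ of level $\ell$ have in turn fields at least $e_{\ell-1}/2$, $x_\ell/4$, $2\tau$ and $e_\ell-2\tau$. All these exceed $\tau$, so the blocks are full. Then $T(a)$ is full by~\eqref{eq:Ta}, and $\Pi$ is recorded.
\end{proof}

\section{The proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We use the notation of Section~\ref{sec:stage}, with $R$ networks satisfying the conclusion of Lemma~\ref{lem:isolated}. The symbol $O^*$ hides a factor $O(D^c)$, where $c$ is an absolute constant that does not depend on $h$. Let $P=W\rho^{3h}$. Since $\rho^{4h+1}=O(D)$, we have $P=O^*(1)$. The networks have $O^*(N)$ arcs in total. We build a threshold system in three pieces.

\medskip\noindent\underline{The stages.}
On each network we build stages $1,\dots,S$, where stage $i$ has base $\mu_i=P^{i+1}$ and $S$ is chosen below. The two sides are exchanged from one stage to the next.

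For $i\ge2$, the only control of $H(\alpha)$ in stage $i$ is the block $F(\alpha)$ of stage $i-1$, and there are no edges between $H$-blocks. This control receives at most $W\rho^{3h}\mu_i=P^{i+2}\le\mu_{i-1}^2$ edges. We spread them evenly, so that each of its units receives at most $\mu_{i-1}$, as required.

Call $a\in A$ \emph{covered} if, in some network, it ends a recorded route of stage $S$.

\medskip\noindent\underline{The selection circuit.}
The \emph{word} of $a\in A$ has $J=d+RhD$ bits. For each $z\in U$, one bit says that $z\notin a$. For each network, each $\ell\in[h]$ and each $w\in[D]$, one bit says that $a$ is kept and that the $\ell$th digit of its label is $w$.

We describe a Boolean circuit that outputs the word of the first uncovered member of $A$, or the zero word if there is none. Its inputs are the $F$-blocks of level $h$ in stage $S$. Place $A$, in order, at the leaves of a tree of depth $h$ with at most $D$ children per node. Each node computes a bit \emph{any} and a word.
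\begin{itemize}
\item At a leaf $a$, \emph{any} is the negated OR of the inputs on arcs entering $a$. The word is that of $a$ if \emph{any} holds, and zero otherwise.
\item At an inner node, \emph{any} is the OR of the bits \emph{any} of the children. Each bit of the word is the OR, over the children, of the AND of that child's bit and of the negated bits \emph{any} of all earlier children.
\end{itemize}
The outputs are the bits of the word at the root, and gates that do not lead to an output are discarded. This circuit has $O^*(N)$ gates, depth $O(h)$ and fan-in $O^*(1)$. From any input or gate there are $O(DJ)=O^*(1)$ paths to the outputs. Indeed, such a path leaves the bits \emph{any} at one of at most $h+1$ nodes, in $O(DJ)$ ways, and is determined from then on.

\medskip\noindent\underline{The broadcast.}
In stage $1$, an arc with head $(\ell,w)$ depends on the output bit saying that the $\ell$th digit in its network is $w_\ell$. If its tail is $b\in B$, it also depends on the bits ``$z\notin a$'' for all $z\in b$.

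Split the arcs of each level of each network into groups of at most $\lceil N^{1/3}\rceil$ arcs, using $O^*(N^{2/3})$ groups in total. Within a group, join any two $H$-blocks of stage $1$ completely, by negative edges. For each group and each output bit, create a \emph{relay} block of size $W$. It is a control for the arcs of the group that depend on this bit.

By~\eqref{eq:H} and~\eqref{eq:W}, an active unit of an $H$-block has $\mathrm{cap}<W$. So in a $\tau$-stable state, the $H$-blocks of a group contain at most $C=W+P^3$ active units. Give each relay unit the bias $-2C$ and $4C$ positive edges to the block of its output gate, which we define next. A relay is then full when that block is full, and dead when that block is dead.

\medskip
Each gate becomes a block of the same size as the input blocks, namely $t_h$ of stage $S$. Put the output gates on the side opposite to the relays, and the other gates anywhere. Wires into NOT gates must stay inside a side, and all other wires must cross. We arrange this by subdividing wires with one-input OR gates where needed. The wires leaving the inputs enter OR gates, so they are positive.

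Spread the relay edges evenly on each output block. If this block has at least $N^{1/3}$ units, each unit gets at most $\lambda_0$ of them, for some $\lambda_0=O^*(N^{1/3})$ with $\lambda_0\ge\tau$. Set $\lambda(g)=\lambda_0$ for the output gates and, recursively,
\[
w(g)=2\lambda(g)+4\tau,\qquad \lambda(g)=\sum_{g\to g'}w(g')\quad\text{for the other gates and the inputs}.
\]
Realize each wire into $g$ by a $w(g)$-regular bipartite graph. The bias of $g$ is $-w(g)/2$ for OR, $-(j-\frac12)w(g)$ for an AND of $j$ inputs, and $w(g)/2$ for NOT. The constant zero is an OR without inputs.

If the inputs of $g$ are full or dead, then together with the bias they contribute at least $\lambda(g)+2\tau$ in absolute value, with the correct sign. The outgoing edges contribute at most $\lambda(g)$ in absolute value. So $g$ is full or dead according to its Boolean value.

Since $w(g)\le6\lambda(g)$, the bounds on the depth and on the number of paths give a number $\Lambda=O^*(N^{1/3})$ that is at least $N^{1/3}$, $4C$, and all $\lambda(g)$ and $w(g)$. It does not depend on $S$. Let $S\ge1$ be minimal with $\mu_S\ge\Lambda$. Then all the bipartite graphs above exist, and $\mathrm{ext}\le\mu_S$ in stage $S$. Moreover $S=O(h)$ and $\mu_S=O^*(N^{1/3})$.

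\begin{lemma}\label{lem:answer}
In every $\tau$-stable state, either all members of $A$ are covered, or the first uncovered one has no partner.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flag}, every $F$-block is full or dead. So the circuit is evaluated correctly, and the relays carry the word of the first uncovered set $a$, if there is one. Suppose that $a$ has a partner $b$, and take a network in which their route $\Pi$ is isolated.

In stage $1$, at most one open arc leaves each vertex. The open paths are those that start at a partner of $a$ and follow the digits of the label of $a$. As $\Pi$ is isolated, they are exactly the initial segments of $\Pi$. By Lemma~\ref{lem:progress}, $\Pi$ is recorded in stage $1$.

In stage $i\ge2$, the open arcs are those of the routes recorded in stage $i-1$. These routes are vertex-disjoint and, by induction, include $\Pi$. So Lemma~\ref{lem:progress} applies again. Thus $\Pi$ is recorded in stage $S$ and $a$ is covered, a contradiction.
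\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We choose $h$ large in terms of $\gamma$ and let $\delta=\min(\gamma/4,\,1/(6h^2))$. For large $N$, the assumption $|U|\le N^\delta$ gives $d\le N^{1/(5h^2)}$.

The system has $O^*(N)$ blocks of size $O^*(N^{1/3})$, and its maximum degree is $O^*(N^{1/3})$. Lemma~\ref{lem:embed} turns it, in time $O^*(N^{5/3})$, into an instance with
\[
n=O^*(N^{4/3}),\qquad\Delta=O^*(N^{1/3}),\qquad m=O^*(N^{5/3}).
\]
For large $h$ we have $\Delta\le N$ and $m\le N^2$. Hence $\Delta^\delta\le D=\tau$ and $m^\delta\le D^2$. Run the assumed algorithm on this instance. Its output can be checked in linear time, so its error probability can be reduced by repetition.

\medskip\noindent\underline{Correctness.}
By Lemma~\ref{lem:embed}, the partition yields a $\tau$-stable state. From its $F$-blocks we read which members of $A$ are covered. A covered set has a partner. So, by Lemma~\ref{lem:answer}, the answer to \textsc{Hitting Set} is positive exactly when some set is uncovered. The random steps of Section~\ref{sec:stage} fail with probability $O(1/N)$.

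\medskip\noindent\underline{Running time.}
The deletions take time $O(N^2d\log N/K)=O(N^{2-\delta})$. Everything else takes time
\[
O^*\bigl(N^{5/3}\cdot N^{(1-\gamma)/3}\bigr)=O^*(N^{2-\gamma/3}).
\]
The hidden factor is $O(N^{2c/h})$ for an absolute constant $c$. For large $h$, this time is therefore $O(N^{2-\gamma/4})=O(N^{2-\delta})$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Variable degeneracy}

Let $f_1,\dots,f_s$ be non-negative integer functions on $V(G)$ with $\sum_if_i(v)\ge\deg(v)$, each vertex being given with the list of its non-zero values. The algorithm of~\cite{gpr} finds in linear time, when one exists, a partition in which every non-empty subgraph of $G[V_i]$ has a vertex $v$ of degree less than $f_i(v)$.

In additional time $O(km)$ we can also ensure that $d_i(v)\le f_i(v)+\deg(v)/k$ for all $v\in V_i$. Truncate each $f_i(v)$ at $\deg(v)$, and repeatedly move a violating vertex to a part with $d_j(v)<f_j(v)$. This preserves the degeneracy condition and costs $O(\deg v)$. The quantity $\sum_i\bigl(|E(G[V_i])|-\sum_{v\in V_i}f_i(v)\bigr)$ lies in $[-2m,m]$ and drops by more than $\deg(v)/k$ at each move, which gives the bound.

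\subsection{Perspectives}

For $\Delta$ polynomial in $n$, Theorems~\ref{thm:rand} and~\ref{thm:lower} place the best additive error achievable in linear time between $\Delta^\delta$, conditionally, and $\Delta^{3/4+o(1)}$. We do not know the right exponent. Our hard instances have two parts and maximum degree about $n^{1/4}$. The complexity of Theorem~\ref{thm:bbm} thus remains open for dense graphs, and for many parts of small but unbounded capacity.

\end{document}
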